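\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{parskip}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{corollary}{Corollary}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}


\begin{document}

\title{An almost linear gain over the Local Lemma\\ for panchromatic colorings of hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textbf{Abstract.} An $r$-coloring of the vertices of a hypergraph is \emph{panchromatic} if all $r$ colors appear on every edge. We prove that for all $n\ge r\ge 3$, an $n$-uniform hypergraph has such a coloring whenever each edge meets at most $\frac{c\,n}{r^3\ln^3 n}\left(\frac{r}{r-1}\right)^n$ other edges. For fixed $r$ this exceeds the bound of Erd\H{o}s and Lov\'asz by a factor $n^{1-o(1)}$, while the best previous factor was $(n/\ln n)^{1-1/r}$. We also show that $\frac{c\,n}{r\ln (n/r)}\left(\frac{r}{r-1}\right)^n$ edges in total can be colored, for all $3\le r\le n/2$. The proofs use a new recoloring rule and a local lemma in which only a small part of a bad configuration is resampled.

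\section{Introduction and related work}

All hypergraphs in this paper are finite. A coloring of the vertices of $H=(V,E)$ with $r$ colors is \emph{panchromatic} if no edge misses a color. The \emph{degree of an edge} is the number of other edges that it intersects.

Two extremal quantities measure how small an $n$-uniform hypergraph without a panchromatic $r$-coloring can be. The first is $d(n,r)$, the least possible maximum edge degree of such a hypergraph. The second, introduced by Kostochka \cite{Kost}, is $p(n,r)$, the least possible number of its edges. Clearly $d(n,r)<p(n,r)$.

The study of $d(n,r)$ is as old as the Local Lemma. Erd\H{o}s and Lov\'asz \cite{ErdLov} showed in 1975 that for $n\ge r$
\begin{equation}\label{eq:EL}
d(n,r)>\frac{1}{4r}\left(\frac{r}{r-1}\right)^n .
\end{equation}
The exponential term is correct: random constructions in the style of Erd\H{o}s \cite{Erd} give
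\[
p(n,r)\le C\,\frac{n^2\ln r}{r}\left(\frac{r}{r-1}\right)^n ,
\]
see Shabanov \cite{Shab} and Cherkashin \cite{Cherk}. So the question is which power of $n$ can be gained in \eqref{eq:EL}. For general constraints no gain is possible, since Gebauer, Szab\'o and Tardos \cite{GST} proved that the Local Lemma is asymptotically tight for SAT.

The case $r=2$ is the problem of Property B. There Erd\H{o}s and Lov\'asz suggested that $p(n,2)$ has order $n2^n$, that is, that the gain is linear. Beck \cite{Beck} obtained the first polynomial gain by random recoloring. Radhakrishnan and Srinivasan \cite{RadhSrin} gained $(n/\ln n)^{1/2}$ for both $p(n,2)$ and $d(n,2)$. For more colors, Shabanov \cite{Shab} reached the exponent $1/3$ for $p(n,r)$, and Rozovskaya and Shabanov \cite{RosShab} reached $1/2$ for both quantities.

The closest work to ours is that of Akhmejanova and Balogh \cite{AB}. They adapted the ordered chains of Pluh\'ar \cite{Pluhar}, which Cherkashin and Kozik \cite{CherkKozik} had used for proper colorings. For $3\le r<\sqrt[3]{n/(100\ln n)}$ they proved
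\begin{align}
d(n,r)&\ge\frac{1}{40r^3}\left(\frac{n}{\ln n}\right)^{1-1/r}\left(\frac{r}{r-1}\right)^n,\label{eq:ABlocal}\\
p(n,r)&\ge\frac{1}{20r^2}\left(\frac{n}{\ln n}\right)^{1-1/r}\left(\frac{r}{r-1}\right)^n.\label{eq:ABglobal}
\end{align}
The exponent $1-1/r$ comes from counting chains of $r$ edges joined at $r-1$ vertices. For three colors it equals $2/3$.

A linear gain in the edge degree is known for proper colorings of \emph{simple} hypergraphs, in which two edges share at most one vertex. This is a theorem of Kozik and Shabanov \cite{KozShab}. In a general hypergraph, edges that fail for the same color may overlap heavily, and this spoils the count of longer chains and trees. More history can be found in the survey \cite{surv}.

\section{Our results}

Our main theorem gives an almost linear gain over the Local Lemma for every fixed $r\ge3$, with no assumption on how the edges intersect.

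\begin{theorem}\label{thm:local}
There is an absolute constant $c>0$ such that for all $n\ge r\ge3$
\[
d(n,r)>\frac{c\,n}{r^3\ln^3 n}\left(\frac{r}{r-1}\right)^n .
\]
\end{theorem}

This improves \eqref{eq:ABlocal} by a factor of order $(n/\ln n)^{1/r}/\ln^2n$. The factor is a power of $n$ for fixed $r$, and it tends to infinity for $r\le(\frac12-\varepsilon)\ln n/\ln\ln n$. For larger $r$ the term $n^{1-1/r}$ in \eqref{eq:ABlocal} is already linear up to logarithms. In terms of vertex degrees we get the following.

\begin{corollary}
Let $n\ge r\ge3$. If every vertex of an $n$-uniform hypergraph lies in at most $\frac{c}{r^3\ln^3n}\left(\frac{r}{r-1}\right)^n$ edges, then the hypergraph has a panchromatic $r$-coloring.
\end{corollary}

When the total number of edges is bounded, we lose only one logarithm and one power of $r$, and the edges may have different sizes.

\begin{theorem}\label{thm:global}
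There are absolute constants $c>0$ and $t_0$ with the following property. Let $r\ge3$ and $t\ge t_0$. If all edges of $H=(V,E)$ have at least $tr$ vertices and
\[
\sum_{e\in E}\left(1-\frac1r\right)^{|e|}\le \frac{c\,t}{\ln t},
\]
then $H$ has a panchromatic $r$-coloring.
\end{theorem}

\begin{corollary}\label{cor:p}
There is an absolute constant $c>0$ such that for all $r\ge3$ and $n\ge 2r$
\[
p(n,r)\ge \frac{c\,n}{r\ln(n/r)}\left(\frac{r}{r-1}\right)^n .
\]
\end{corollary}

Indeed, for $n/r\ge t_0$ this is Theorem \ref{thm:global}, and for $2\le n/r<t_0$ the right-hand side is below $1$ if $c$ is small. Corollary \ref{cor:p} improves \eqref{eq:ABglobal} by a factor of order $r(n/\ln n)^{1/r}$ and allows $r$ to be linear in $n$.

Our argument needs a third color, so it gives nothing for $r=2$. The gap between the factors $n$ and $n^2$ also remains open.

\subsection{Methods}

As in \cite{Beck,RadhSrin,KozShab}, we color at random and then repair the coloring on a sparse random set of vertices. An edge $e$ that misses color $i$ takes a vertex from color $i+1$. The danger is that each available vertex of $e$ is needed by some edge that would otherwise lose color $i+1$.

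We do not count chains of such conflicts. Instead we observe that the endangered edges can be listed without telling the available vertices of $e$ from those that have a third color. After the list is revealed, the available vertices are still a random subset of a large part of $e$. Each endangered edge covers only $O_r(\ln n)$ vertices of $e$, so almost $n$ such edges can be tolerated. This gives Theorem \ref{thm:global} for bounded $r$. Larger $r$ are reduced to $r\le5$ by the pipage rounding of Ageev and Sviridenko \cite{AS}.

That argument uses Markov's inequality, which is too weak to be applied in every neighborhood at once. For Theorem \ref{thm:local} we replace it by random marks on the edges, combined with a local lemma for bad configurations of unbounded size (Lemma \ref{lem:LLL}). The proof of that lemma follows the resampling method of Moser and Tardos \cite{Moser,MT}. The costs and priorities in it are a form of the charges and flaw orderings of Achlioptas, Iliopoulos and Sinclair \cite{AIS}, and resampling only a part of a bad event goes back to Harris and Srinivasan \cite{HS}.

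Section \ref{sec:alg} presents the algorithm, and Section \ref{sec:analysis} contains its basic properties. Two general lemmas are proved in Section \ref{sec:aux}. Theorem \ref{thm:global}, which is easier, is proved in Section \ref{sec:global}, and Theorem \ref{thm:local} in Section \ref{sec:local}.

\section{The coloring algorithm}\label{sec:alg}

Let $r\ge3$, and let $H=(V,E)$ be a hypergraph whose edges have at least $n$ vertices. Colors are residues modulo $r$. We write
\[
w(e)=\left(1-\frac1r\right)^{|e|},
\]
and fix a parameter $0<q<1/r$.

Give each vertex a uniformly random color, and declare it \emph{spare} with probability $rq$. All these choices are independent. The color of a vertex together with its being spare or not is its \emph{type}. The following notions always refer to this initial coloring.

\begin{itemize}
\item $C_i$ is the set of vertices of color $i$. The family of edges disjoint from $C_i$ is $F_i$, and $Z_i$ is the union of these edges. Both $F_i$ and $Z_i$ are determined by $C_i$.
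\item An \emph{$i$-donor} is a spare vertex of color $i+1$. A vertex is an $i$-donor with probability $q$.
\item For $Z\subseteq V$, an edge $f$ is \emph{$(i,Z)$-threatened} if every vertex of $f\cap C_{i+1}$ is spare and lies in $Z$. This includes the case $f\cap C_{i+1}=\emptyset$. We say \emph{$i$-threatened} when $Z=Z_i$, and \emph{$i$-weak} when $Z=V$.
\item An edge $e\in F_i$ is \emph{$(i,Z)$-blocked} if every $i$-donor in $e$ lies in some $(i,Z)$-threatened edge. We say \emph{$i$-blocked} when $Z=Z_i$.
\end{itemize}

A threatened or blocked edge remains so when $Z$ is enlarged. For a family $G$ of edges, $V(G)$ denotes their union. The algorithm has two steps.

\begin{enumerate}
\item For each color $i$, start with $G=F_i$ and repeat the following until $G$ is empty. Find an edge $e\in G$ that is not $(i,V(G))$-blocked. \emph{Select} an $i$-donor in $e$ that lies in no $(i,V(G))$-threatened edge, and remove $e$ from $G$.
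\item For all $i$ simultaneously, recolor the selected $i$-donors with color $i$.
\end{enumerate}

\section{Analysis of the algorithm}\label{sec:analysis}

\subsection{Deadlocks}

A \emph{deadlock} in color $i$ is a nonempty family $G\subseteq F_i$ all of whose edges are $(i,V(G))$-blocked. In particular, all edges of a deadlock are $i$-blocked.

\begin{claim}\label{claim}
If there is no deadlock, then the algorithm produces a panchromatic coloring.
\end{claim}

\begin{proof}
Without deadlocks, Step 1 can be completed. Fix an edge $f$ and a color $j$. If $f\in F_j$, then a $j$-donor in $f$ was selected, and its final color is $j$.

Otherwise $f\cap C_j\ne\emptyset$. Put $i=j-1$, and suppose that all vertices of $f\cap C_j$ are recolored. Then all of them were selected as $i$-donors. Consider the first moment at which one of them, say $v$, was selected, and let $G$ be the family at that moment. Every vertex of $f\cap C_j$ was selected then or later, so it is spare and lies in $V(G)$. Thus $f$ is an $(i,V(G))$-threatened edge containing $v$, contrary to the choice of $v$.
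\end{proof}

\subsection{Threatened edges}

The first estimate says that edges missing different colors tend to have small intersections. It also appears in \cite{Cherk}.

\begin{lemma}\label{lem:pair}
For any edges $e,f$ and any color $i$,
\[
\PP(e\in F_i,\ f\in F_{i+1})\le w(e)w(f)\exp\left(-|e\cap f|/r^2\right).
\]
\end{lemma}

\begin{proof}
The probability equals $w(e)w(f)\rho^{|e\cap f|}$, where $\rho=\frac{1-2/r}{(1-1/r)^2}=1-\frac1{(r-1)^2}$.
\end{proof}

\begin{lemma}\label{lem:threat}
Let $f$ be an edge, and let $Z$ be $Z_i$ or $V$. Condition on $C_i$ and on the types of all vertices outside $f$. Then the probability that $f$ is $(i,Z)$-threatened is at most $\exp(3q|f\cap Z|)$ times the probability that $f\in F_{i+1}$.
\end{lemma}

\begin{proof}
The set $Z$ is fixed by the conditioning, and the types in $f\setminus C_i$ are independent. Both probabilities are therefore products over $f\setminus C_i$. Their factors differ only at vertices of $Z$, which in the first event may also be $i$-donors. At such a vertex the ratio of the factors is
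\[
\frac{1-2/r+q}{1-2/r}\le1+3q .\qedhere
\]
\end{proof}

\subsection{Hidden donors}

Fix a color $i$ and an edge $e$. Let $D_i(e)$ be the set of vertices of $e$ that have color $i+1$ and are \emph{not} spare. Call $e$ \emph{$i$-balanced} if $|D_i(e)|\le\frac34|e|$. Given $e\in F_i$, each vertex of $e$ has color $i+1$ with probability $1/(r-1)\le1/2$, independently. So Hoeffding's inequality gives
\begin{equation}\label{eq:balanced}
\PP(e\in F_i,\ e\text{ is not $i$-balanced})\le w(e)\exp(-n/8).
\end{equation}

Let $\cH_i(e)$ be the $\sigma$-algebra generated by $C_i$, by $D_i(e)$, and by the types of all vertices outside $e$. The next lemma is the heart of both proofs.

\begin{lemma}\label{lem:hide}
Condition on an outcome of $\cH_i(e)$ in which $e\in F_i$.
\begin{enumerate}
\item[(a)] The family of all $i$-threatened edges is determined.
\item[(b)] The vertices of $e\setminus D_i(e)$ are $i$-donors independently, each with a probability between $q$ and $3q$.
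\item[(c)] If $e$ is $i$-balanced and the $i$-threatened edges cover at most $n/8$ vertices of $e$, then $e$ is $i$-blocked with probability at most $\exp(-qn/8)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Since $e\subseteq Z_i$, an edge $f$ is $i$-threatened exactly when it avoids $D_i(e)$ and every vertex of $(f\setminus e)\cap C_{i+1}$ is spare and lies in $Z_i$. Both conditions are determined.

(b) All that we know about a vertex of $e\setminus D_i(e)$ is that it is an $i$-donor or has a color other than $i$ and $i+1$. These vertices are therefore independent, and each is an $i$-donor with probability $q/(1-2/r+q)$. The denominator lies between $1/3$ and $1$.

(c) At least $n/4-n/8$ vertices of $e\setminus D_i(e)$ lie in no $i$-threatened edge, and by (a) they form a fixed set. If $e$ is $i$-blocked, then none of them is an $i$-donor. By (b) this has probability at most $(1-q)^{n/8}$.
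\end{proof}

\section{Auxiliary lemmas}\label{sec:aux}

\subsection{Splitting the set of colors}

Fix a hypergraph $(V,E)$ and a number $t$. For $U\subseteq V$ and $k\ge3$ put
\[
\Psi(U,k)=\sum_{e\in E}\left[\left(1-\frac1k\right)^{|e\cap U|}+\exp(t)\left(1-\frac2k\right)^{|e\cap U|}\right].
\]
The first term measures the difficulty of coloring $U$ with $k$ colors. The second will keep the sets $e\cap U$ large.

\begin{lemma}\label{lem:split}
If $k=k_1+k_2$ with $k_1,k_2\ge3$, then $U$ has a partition $U_1\cup U_2$ such that
\[
\Psi(U_j,k_j)\le\frac{k_j}{k_j-2}\,\Psi(U,k)\qquad(j=1,2).
\]
\end{lemma}

\begin{proof}
For $x\in[0,1]^U$ let
\[
R_1(x)=\sum_{e\in E}\left[\prod_{v\in e\cap U}\left(1-\frac{x_v}{k_1}\right)+\exp(t)\prod_{v\in e\cap U}\left(1-\frac{2x_v}{k_1}\right)\right].
\]
Define $R_2(x)$ in the same way, with $1-x_v$ and $k_2$ in place of $x_v$ and $k_1$. Both functions are multilinear and have nonnegative mixed second derivatives on the cube, and $R_1$ is nonincreasing in each coordinate. At the point with all $x_v=k_1/k$ both equal $\Psi(U,k)$.

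Among the points with $R_1,R_2\le\Psi(U,k)$, choose $x$ with the fewest coordinates in $(0,1)$. Suppose that there are two such coordinates, $u$ and $v$. Since $\partial_uR_1,\partial_vR_1\le0$, there is a nonzero vector $y$ supported on $\{u,v\}$ with $y_uy_v\le0$ and $\partial_yR_1(x)=0$. Replacing $y$ by $-y$ if necessary, we also have $\partial_yR_2(x)\le0$. Both functions $s\mapsto R_j(x+sy)$ are concave, because $y_uy_v\le0$, so they are nonincreasing for $s\ge0$. Increasing $s$ until a coordinate reaches $0$ or $1$ contradicts the choice of $x$.

So at most one coordinate is fractional. Raising it to $1$ does not increase $R_1$, and multiplies $R_2$ by at most $(1-2/k_2)^{-1}$. Now take $U_1=\{v:x_v=1\}$ and $U_2=\{v:x_v=0\}$.
\end{proof}

\subsection{A local lemma with tests}

Let $(\xi_v)_{v\in V}$ be finitely many independent random variables, each with finitely many values. Let $\Omega$ be the set of outcomes and $\mu$ the product measure on it.

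A \emph{pattern} is an assignment of values to the variables in a nonempty set $W\subseteq V$, called its \emph{support}. It \emph{occurs} in $\omega\in\Omega$ if $\omega$ agrees with it on $W$.

A \emph{test} is a pair $(S,A)$, where $S\subseteq V$ is nonempty and $A\subseteq\Omega$ is an arbitrary event. We stress that $A$ may depend on all the variables. The \emph{cost} of the test is
\[
\gamma(S,A)=\max\ \PP\big(A\mid (\xi_v)_{v\notin S}\big),
\]
where the maximum is over all values of the variables outside $S$.

\begin{lemma}\label{lem:LLL}
Suppose that we are given a family of patterns, each with a level in $\{1,\dots,J\}$, and a finite family of tests, such that the following hold.
\begin{enumerate}
\item[(i)] Let a pattern of level $j$ occur in $\omega$, and let no pattern of lower level occur in $\omega$. Then for each $v$ in its support there is a test $(S,A)$ with $v\in S$ and $\omega\in A$.
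\item[(ii)] For each test $(S_0,A_0)$, the tests $(S,A)$ with $S\cap S_0\ne\emptyset$ have total cost at most $2^{-J-2}$.
\end{enumerate}
Then there is an outcome in which none of the patterns occurs.
\end{lemma}

\begin{proof}
We run a process that keeps an outcome $\omega$ and an ordered list of \emph{tasks}. A task is a pair $(S,j)$ consisting of a set and a level. Initially $\omega$ has law $\mu$, and the list consists of all pairs $(\{v\},j)$ in a fixed order. In each round we take the first task $(S,j)$ among those of the lowest level present.
\begin{itemize}
\item Suppose that a pattern of level $j$ occurs in $\omega$ and its support contains some $v\in S$. Choose, by a fixed rule, a test $(S',A')$ with $v\in S'$ and $\omega\in A'$. \emph{Resample} the variables in $S'$, and append $(S',1),\dots,(S',J)$ to the list. The task $(S,j)$ stays on the list.
\item Otherwise \emph{delete} the task $(S,j)$.
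\end{itemize}

At all times, the support of every occurring pattern meets the set of some task of the same level. This is true initially, and a deletion preserves it. A resampling preserves it because a pattern that begins to occur must meet $S'$. Consequently, when a task of level $j$ is taken, no pattern of lower level occurs, and (i) provides the required test. Also, if the list becomes empty, then no pattern occurs. It remains to show that the process stops with positive probability.

The \emph{record} of a run up to its $T$th resampling consists of the word that says which rounds were resamplings and which were deletions, together with the tests $(S_1,A_1),\dots,(S_T,A_T)$ that were used. Fix a record and write $\gamma_k=\gamma(S_k,A_k)$. Let $\nu_k(\omega)$ be the probability that the run follows the record through the $k$th resampling and is then in state $\omega$. We claim that
\[
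\nu_k(\omega)\le\gamma_1\cdots\gamma_k\,\mu(\omega).
\]
For $k=0$ this is an equality. For the inductive step, write $\omega=(a,b)$ and $\mu(\omega)=\mu'(a)\mu''(b)$, where $a$ is the part of $\omega$ on $S_k$ and $b$ is the rest. Then
\[
\nu_k(a,b)\le\mu'(a)\sum_{a':\,(a',b)\in A_k}\nu_{k-1}(a',b)
\le\gamma_1\cdots\gamma_{k-1}\,\mu(a,b)\sum_{a':\,(a',b)\in A_k}\mu'(a'),
\]
and the last sum is at most $\gamma_k$. Summing over $\omega$, we see that the record has probability at most $\gamma_1\cdots\gamma_T$.

A record contains at most $J(|V|+T)$ deletions. Padding its word with deletions to length $(J+1)T+J|V|$ shows that there are at most $2^{(J+1)T+J|V|}$ possible words. Fix one. The word and the first $k-1$ tests determine the task that is taken at the $k$th resampling, and $S_k$ must meet the set of that task. By (ii), the possible $k$th tests have total cost at most $2^{-J-2}$. (For an initial task $(\{v\},j)$, apply (ii) to any test whose set contains $v$.) Hence the probability of making at least $T$ resamplings is at most
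\[
2^{(J+1)T+J|V|}\cdot2^{-(J+2)T}=2^{J|V|-T}.
\]
This tends to $0$. So almost surely there are finitely many resamplings, and the process stops.
\end{proof}

\section{Proof of Theorem \ref{thm:global}}\label{sec:global}

We first treat a bounded number of colors.

\begin{lemma}\label{lem:small}
Let $r\in\{3,4,5\}$ and let $n$ be large. If all edges of $H$ have at least $n$ vertices and $\sum_e w(e)\le K:=10^{-6}n/\ln n$, then $H$ has a panchromatic $r$-coloring.
\end{lemma}

\begin{proof}
Put
\[
q=\frac{16\ln n}{n},\qquad X=100K,\qquad m=150\ln n .
\]
Then $3qX\le1/50$ and $Xm\le n/8$. Fix a color $i$, and let $\mathcal E$ be the event $|F_i|\le X$. It is determined by $C_i$, and by Markov's inequality it fails with probability at most $1/100$.

\emph{There are few threatened edges.} On $\mathcal E$, convexity gives for every edge $f$
\[
\exp(3q|f\cap Z_i|)\le\exp\left(\frac1X\sum_{e\in F_i}\frac{|e\cap f|}{50}\right)\le1+\frac1X\sum_{e\in F_i}\exp\left(\frac{|e\cap f|}{50}\right).
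\]
Let $Y$ be the number of $i$-threatened edges. By Lemmas \ref{lem:threat} and \ref{lem:pair}, and since $r^2\le25$,
\[
\mathbb E[Y\mathbf 1_{\mathcal E}]\le\sum_fw(f)+\frac1X\sum_{e,f}w(e)w(f)\exp\left(\frac{|e\cap f|}{50}-\frac{|e\cap f|}{25}\right)\le K+\frac{K^2}{X}\le2K .
\]
So the probability that $\mathcal E$ holds and $Y>X$ is at most $2/100$.

\emph{Intersections are small.} Suppose that $\mathcal E$ holds and that $f$ shares more than $m$ vertices with some edge of $F_i$. Since $|f\cap Z_i|\le X\max_{e\in F_i}|e\cap f|$, we have
\[
\exp(3q|f\cap Z_i|)\le\sum_{e\in F_i:\ |e\cap f|>m}\exp\left(\frac{|e\cap f|}{50}\right).
\]
By the same two lemmas, the probability that $\mathcal E$ holds and some such $f$ is $i$-threatened is at most $K^2\exp(-m/50)\le1/n$.

\emph{No edge is blocked.} By \eqref{eq:balanced}, all edges of $F_i$ are $i$-balanced, except with probability $K\exp(-n/8)$. Outside the exceptional events listed so far, each $e\in F_i$ is $i$-balanced and has at most $Xm\le n/8$ vertices in $i$-threatened edges. By Lemma \ref{lem:hide}(c), the expected number of $i$-blocked edges with these two properties is at most $K\exp(-qn/8)\le1/n$.

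Altogether, an $i$-blocked edge exists with probability at most $3/100+o(1)$. There are at most five colors, so with positive probability there is no deadlock, and Claim \ref{claim} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:global}]
Put $K=ct/\ln t$. Every edge satisfies $w(e)\le\exp(-t)$, and hence
\[
\exp(t)(1-2/r)^{|e|}\le\exp(t)\,w(e)^2\le w(e).
\]
Thus $\Psi(V,r)\le2K$.

Start from the pair $(V,r)$. As long as some pair $(U,k)$ has $k\ge6$, split it by Lemma \ref{lem:split} with $k_1=\lfloor k/2\rfloor$ and $k_2=\lceil k/2\rceil$. We end with pairs $(U,k)$ in which the sets $U$ partition $V$, and the numbers $k\in\{3,4,5\}$ add up to $r$.

Follow the ancestry of a final pair upwards, starting with the pair itself. The first value of $k$ is at least $3$, and a value $k$ is followed by one that is at least $2k-1$. So the $j$th value is at least $2^j+1$, and every final pair satisfies
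\[
\Psi(U,k)\le2BK,\qquad\text{where }B=\prod_{j\ge1}\frac{2^j+1}{2^j-1}<\infty .
\]

Take $c$ small and $t_0$ large. The second term of $\Psi$ gives $\exp(t)\,3^{-|e\cap U|}\le2BK\le t$, so all sets $e\cap U$ have at least $n:=\lfloor t/2\rfloor$ vertices. The first term gives $\sum_e(1-1/k)^{|e\cap U|}\le10^{-6}n/\ln n$. By Lemma \ref{lem:small}, we can color $U$ with $k$ colors so that all of them appear on every $e\cap U$. Using disjoint sets of colors for different parts, we obtain a panchromatic $r$-coloring of $H$.
\end{proof}

\section{Local variant: proof of Theorem \ref{thm:local}}\label{sec:local}

Let $c=10^{-10}$, $w=(1-1/r)^n$ and $K=2cn/(r^3\ln^3n)$. Let $H$ be an $n$-uniform hypergraph with all edge degrees at most $K/(2w)$. We must show that $H$ has a panchromatic $r$-coloring.

If $rK\le1/2$, this follows from \eqref{eq:EL}. So assume that $rK>1/2$. Then $r^2<4cn$, which gives $n>10^{10}$ and $r<\sqrt n$. Hence $w\le\exp(-\sqrt n)\le K/2$, and every edge meets at most $K/w$ edges, itself included. Put
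\[
q=\frac{24\ln n}{n},\qquad M=\lceil1000rK\rceil,\qquad X=75M\ln n,\qquad m=75r^2\ln n .
\]
Then $q<1/r$, $rK\le n$ and $M\le1002rK$, and substitution gives
\begin{equation}\label{eq:param}
3qXm\le\frac12,\qquad Xm\le\frac n8,\qquad \exp(3qn)=n^{72},\qquad\left(1-\frac1M\right)^X\le n^{-75}.
\end{equation}

\subsection{Marks}

For every edge $g$ and every $v\in g$, let $x_{v,g}$ be a uniformly random residue modulo $M$, independent of everything else. The edge $g$ is \emph{marked} if $\sum_{v\in g}x_{v,g}=0$. We will apply Lemma \ref{lem:LLL} with $\xi_v$ consisting of the type of $v$ and all the residues $x_{v,g}$.

The point of this definition is that one vertex is enough to re-randomize the marks of all edges through it. More precisely:
\begin{quote}
$(*)$ Given all types, and all residues $x_{v,g}$ with $v\notin S$, the edges that meet $S$ are marked independently, each with probability $1/M$.
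\end{quote}
The algorithm ignores the marks. We will forbid threatened edges to be marked, and this will make large clusters of threatened edges very unlikely.

\subsection{Patterns}

For every color $i$ we forbid the following configurations.

\begin{description}
\item[Level 1.] (a) An edge $e\in F_i$ that is marked or is not $i$-balanced.\\
(b) An edge $e\in F_i$ and an $i$-weak edge $f$ with $|e\cap f|>m$.
\item[Level 2.] An $i$-weak edge $f$, together with more than $X$ edges of $F_i$ that meet $f$.
\item[Level 3.] A marked edge $f$, together with a possibly empty family $G\subseteq F_i$, such that $f$ is $(i,V(G))$-threatened and every edge of $G$ contains an $i$-donor of $f$.
\item[Level 4.] A nonempty family $G\subseteq F_i$, together with a family of $(i,V(G))$-threatened edges, each meeting $V(G)$, that covers all $i$-donors in $V(G)$.
\end{description}

Whether given edges form such a configuration depends only on the variables in their union. We take this union as the support, and every assignment on it that produces the configuration as a pattern.

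Every deadlock gives a pattern of level 4. So, by Claim \ref{claim}, it suffices to verify the hypotheses of Lemma \ref{lem:LLL} with $J=4$.

Call an edge $f$ \emph{$i$-light} if it meets at most $X$ edges of $F_i$, each in at most $m$ vertices. This property is determined by $C_i$. We will use two immediate facts.
\begin{itemize}
\item If no pattern of level 1 or 2 occurs, then every $i$-weak edge, and so every $i$-threatened edge, is $i$-light.
\item If no pattern of level 3 occurs, then no $i$-threatened edge is marked.
\end{itemize}

For an $i$-light edge $f$ we have $\exp(3q|f\cap Z_i|)\le\exp(3qXm)\le2$. Let $B_i(f)$ be the event that $f$ is $i$-threatened and $i$-light. Apply Lemma \ref{lem:threat}, average over the remaining variables in $f$ or in $e\cup f$, and use Lemma \ref{lem:pair}. This gives
\begin{align}
\PP\big(B_i(f)\mid(\xi_v)_{v\notin f}\big)&\le2\,\PP(f\in F_{i+1})=2w,\label{eq:B1}\\
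\PP\big(e\in F_i,\ B_i(f)\mid(\xi_v)_{v\notin e\cup f}\big)&\le2\,\PP(e\in F_i,\ f\in F_{i+1})\le2w^2 .\label{eq:B2}
\end{align}
The same lemmas with $Z=V$ give
\begin{equation}\label{eq:weak}
\PP(e\in F_i,\ f\text{ is $i$-weak})\le n^{72}\,w^2\exp\left(-|e\cap f|/r^2\right),
\end{equation}
and this last event depends only on the types in $e\cup f$.

\subsection{Tests}

The set of each test will be an edge, or the union $e\cup f$ of an ordered pair of intersecting edges, possibly equal. Each test below is introduced for every color $i$ and every such edge or pair. For each level we bound the costs and check condition (i) of Lemma \ref{lem:LLL}.

\textbf{Level 1.} We use the configurations themselves as events, with their supports as sets, so (i) is clear. By \eqref{eq:balanced}, the test for (a) has cost at most $w(1/M+n^{-3})$. By \eqref{eq:weak} and the choice of $m$, the test for (b) has cost at most $w^2n^{-3}$.

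\textbf{Level 2.} On the set $e\cup f$ we test the following event: $e\in F_i$, the edge $f$ is $i$-weak, more than $X$ edges of $F_i$ meet $f$, and none of those edges is marked. The edges of $F_i$ that meet $f$ are determined by the types. So by $(*)$, \eqref{eq:param} and \eqref{eq:weak}, the cost is at most
\[
n^{72}w^2\cdot n^{-75}=w^2n^{-3}.
\]
If no pattern of level 1 occurs, then no edge of $F_i$ is marked. Every vertex in the support of a pattern of level 2 lies in $e\cup f$, where $f$ is its weak edge and $e$ is one of its edges from $F_i$. This gives (i).

\textbf{Level 3.} On the set $f$ we test the event that $B_i(f)$ holds and $f$ is marked. By \eqref{eq:B1} and $(*)$, the cost is at most $2w/M$.

On the set $e\cup f$ we test the following event: $e\in F_i$, $B_i(f)$ holds, $f$ is marked, and $e\cap f$ contains an $i$-donor. By Lemma \ref{lem:hide}(a), the event $\{e\in F_i\}\cap B_i(f)$ belongs to $\cH_i(e)$, and it implies $|e\cap f|\le m$. On this event, by Lemma \ref{lem:hide}(b), the set $e\cap f$ contains an $i$-donor with conditional probability at most $3qm$. By \eqref{eq:B2} and $(*)$, the cost is at most $6qm\,w^2/M$.

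Suppose that a pattern $(f,G)$ of level 3 occurs and no pattern of lower level does. Then $B_i(f)$ holds. The vertices of $f$ are served by the first test, and those of an edge $e\in G$ by the second. This gives (i).

\textbf{Level 4.} Let $A_i(e)$ be the following event: $e\in F_i$, the edge $e$ is $i$-balanced and $i$-blocked, and every $i$-threatened edge that meets $e$ is unmarked and shares at most $m$ vertices with $e$.

Let $S\supseteq e$. Condition on an outcome of $\cH_i(e)$ with $e\in F_i$, and on the residues outside $S$. We claim that $A_i(e)$ then has probability at most $n^{-3}$. By Lemma \ref{lem:hide}(a), the $i$-threatened edges are fixed. We may assume that $e$ is $i$-balanced and that each of them shares at most $m$ vertices with $e$, since otherwise the probability is $0$. There are two cases.
\begin{itemize}
\item More than $X$ of them meet $e$. By $(*)$, these are all unmarked with probability at most $n^{-75}$.
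\item At most $X$ of them meet $e$. Then they cover at most $Xm\le n/8$ vertices of $e$. By Lemma \ref{lem:hide}(c), the edge $e$ is $i$-blocked with probability at most $\exp(-qn/8)=n^{-3}$.
\end{itemize}
This proves the claim.

On the set $e$ we test $A_i(e)$, at a cost of at most $wn^{-3}$. On the set $e\cup f$ we test $A_i(e)\cap B_i(f)$. Since $\{e\in F_i\}\cap B_i(f)$ belongs to $\cH_i(e)$, the claim and \eqref{eq:B2} bound this cost by $2w^2n^{-3}$.

Suppose that a pattern of level 4 occurs and no pattern of lower level does. Then \emph{every} edge $e\in G$ is $i$-blocked, and the absence of levels 1 and 3 shows that $A_i(e)$ holds. So the vertices of $V(G)$ are served by the first test. Any other vertex of the support lies in an $i$-threatened edge $f$ that meets some $e\in G$. This $f$ is $i$-light, so the second test applies. This gives (i).

\subsection{The total cost}

Summing over levels and colors, the tests attached to one edge have total cost at most
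\[
rw\left(\frac3M+\frac2{n^3}\right),
\]
and the tests attached to one ordered pair have total cost at most
\[
rw^2\left(\frac{6qm}M+\frac4{n^3}\right).
\]

The set $S_0$ of any test is a union of at most two edges. So it meets at most $2K/w$ edges, and it meets the unions of at most $4K^2/w^2$ ordered intersecting pairs. We have $qmK\le qmX\le1/6$ and $rK\le n$. Hence the tests whose sets meet $S_0$ have total cost at most
\[
\frac{rK}{M}\,(6+24qmK)+\frac{4rK+16rK^2}{n^3}\le\frac{10}{1000}+\frac{20}{n}<2^{-6}.
\]
This is condition (ii) for $J=4$.

By Lemma \ref{lem:LLL}, there is an outcome in which no pattern occurs. It contains no deadlock, so by Claim \ref{claim} the algorithm produces a panchromatic $r$-coloring of $H$. Theorem \ref{thm:local} is proved. \hfill$\Box$

\begin{thebibliography}{99}

\bibitem{AIS} D. Achlioptas, F. Iliopoulos, A. Sinclair, ``Beyond the Lov\'asz Local Lemma: point to set correlations and their algorithmic applications'', \emph{Proc. 60th IEEE FOCS}, 2019; arXiv:1805.02026.

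\bibitem{AS} A. Ageev, M. Sviridenko, ``Pipage rounding: a new method of constructing algorithms with proven performance guarantee'', \emph{J. Comb. Optim.}, \textbf{8}, 2004, 307--328.

\bibitem{AB} M. Akhmejanova, J. Balogh, ``Chain method for panchromatic colorings of hypergraphs'', arXiv:2008.03827, 2020.

\bibitem{Beck} J. Beck, ``On 3-chromatic hypergraphs'', \emph{Discrete Math.}, \textbf{24}, 1978, 127--137.

\bibitem{Cherk} D. Cherkashin, ``A note on panchromatic colorings'', \emph{Discrete Math.}, \textbf{341}:3, 2018, 652--657.

\bibitem{CherkKozik} D. Cherkashin, J. Kozik, ``A note on random greedy coloring of uniform hypergraphs'', \emph{Random Struct. Alg.}, \textbf{47}:3, 2015, 407--413.

\bibitem{Erd} P. Erd\H{o}s, ``On a combinatorial problem, II'', \emph{Acta Math. Acad. Sci. Hungar.}, \textbf{15}, 1964, 445--447.

\bibitem{ErdLov} P. Erd\H{o}s, L. Lov\'asz, ``Problems and results on 3-chromatic hypergraphs and some related questions'', \emph{Infinite and Finite Sets}, Colloq. Math. Soc. J. Bolyai, \textbf{10}, 1975, 609--627.

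\bibitem{GST} H. Gebauer, T. Szab\'o, G. Tardos, ``The Local Lemma is asymptotically tight for SAT'', \emph{J. ACM}, \textbf{63}:5, 2016.

\bibitem{HS} D. Harris, A. Srinivasan, ``The Moser--Tardos framework with partial resampling'', \emph{J. ACM}, \textbf{66}:5, 2019.

\bibitem{Kost} A. Kostochka, ``On a theorem of Erd\H{o}s, Rubin, and Taylor on choosability of complete bipartite graphs'', \emph{Electron. J. Combin.}, \textbf{9}:1, 2002.

\bibitem{KozShab} J. Kozik, D. Shabanov, ``Improved algorithms for colorings of simple hypergraphs and applications'', \emph{J. Combin. Theory Ser. B}, \textbf{116}, 2016, 312--332.

\bibitem{Moser} R. Moser, ``A constructive proof of the Lov\'asz Local Lemma'', \emph{Proc. 41st ACM STOC}, 2009, 343--350.

\bibitem{MT} R. Moser, G. Tardos, ``A constructive proof of the general Lov\'asz Local Lemma'', \emph{J. ACM}, \textbf{57}:2, 2010.

\bibitem{Pluhar} A. Pluh\'ar, ``Greedy colorings of uniform hypergraphs'', \emph{Random Struct. Alg.}, \textbf{35}:2, 2009, 216--221.

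\bibitem{RadhSrin} J. Radhakrishnan, A. Srinivasan, ``Improved bounds and algorithms for hypergraph 2-coloring'', \emph{Random Struct. Alg.}, \textbf{16}:1, 2000, 4--32.

\bibitem{surv} A. Raigorodskii, D. Cherkashin, ``Extremal problems in hypergraph colourings'', \emph{Russian Math. Surveys}, \textbf{75}:1, 2020, 89--146.

\bibitem{RosShab} A. Rozovskaya, D. Shabanov, ``Extremal problems for panchromatic colourings of uniform hypergraphs'', \emph{Discrete Math. Appl.}, \textbf{22}:2, 2012, 185--206.

\bibitem{Shab} D. Shabanov, ``On a generalization of Rubin's theorem'', \emph{J. Graph Theory}, \textbf{67}:3, 2011, 226--234.

\end{thebibliography}
\end{document}
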